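\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal Rates for Joint Estimation in Tensor Gibbs Models}
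\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider estimating the inverse temperature and the external field from one sample of a Gibbs measure on $N$ spins. The interaction is a tensor of any order with bounded absolute row sums. Let $T_N$ be the empirical variance of the local fields. For cubic tensors, Mukherjee, Sen and Wu proved that the maximum pseudolikelihood estimator has error $O_p(N^{-1/2}T_N^{-1})$ when $T_N\gg N^{-2/7}$. We prove that the error is $O_p((NT_N)^{-1/2})$ when $T_N\gg N^{-1}$, and we prove a matching lower bound for all estimators. Thus, for every tensor, pseudolikelihood attains any rate that another estimator attains on a parameter set of positive measure. We also express the rate through the tensor. In particular, both parameters of the edge--triangle ERGM on $n$ vertices can be estimated at every temperature. The optimal rate is $n^{-1/2}$ inside the replica symmetric phase and $n^{-1}$ outside it.
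\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

This paper concerns Gibbs measures with two sufficient statistics, the sum of the spins and a multilinear form of degree $p$. The class contains Ising models, exponential random graph models (ERGMs) with one motif, and random sets weighted by their number of arithmetic progressions. We ask how accurately both parameters can be recovered from a single observation, and whether Besag's pseudolikelihood \cite{Besag} achieves that accuracy.

Estimation of one parameter in quadratic models was studied in \cite{Chat07,BM18}. Ghosal and Mukherjee \cite{GM20} began the study of the joint problem. They introduced the variance $T_N$ of the local fields and proved the error bound $O_p(N^{-1/2}T_N^{-1})$ for Ising models when $T_N\gg N^{-1/2}$. The same bound was later obtained for Potts models \cite{MMK26}, and joint consistency for spin glasses was proved in \cite{CSW24}. For binary spins and an interaction matrix $A$, the authors of \cite{DDDGK}, building on \cite{DDDK}, proved the bound $\sqrt{\log N}/\|A\|_F$ for a constrained pseudolikelihood estimator. They also gave refined upper bounds and minimax lower bounds that match up to logarithmic factors. For higher order interactions, $\sqrt N$-consistency and limit laws under non-degeneracy conditions appear in \cite{DDP20,Deb25}.

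Our starting point is the work of Mukherjee, Sen and Wu \cite{MSW26} on nonnegative cubic tensors. Their first main result \cite[Theorem 1.3]{MSW26} states that if $T_N=\omega_p(N^{-2/7})$, then the estimator exists and has error $O_p(N^{-1/2}T_N^{-1})$. They give conditions for $T_N=\Omega_p(1)$ and for $T_N=o_p(1)$. The second case, which they call ill-conditioned, includes the ferromagnetic edge--triangle ERGM. Whether estimation is possible there was left undecided.

\subsection{Our Contributions}

Theorem~\ref{thm:upper} lowers the threshold $N^{-2/7}$ to $N^{-1}$ and improves the error to $(NT_N)^{-1/2}$, with no logarithmic loss. It holds for all orders $p\ge2$ and for entries of either sign. Theorem~\ref{thm:lower} shows that no estimator improves on either the threshold or the error. It needs no further hypothesis on the tensor or the temperature.

Theorems~\ref{thm:Tlower} and~\ref{thm:Tupper} bound $NT_N$ from both sides by deterministic quantities. They give a necessary and sufficient condition on the tensor for joint consistency.

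Section~\ref{sec:app} shows that the ill-conditioned examples of \cite{MSW26} are of two kinds. The ERGMs are estimable at rate $n^{-1/2}$. The ferromagnetic cyclic progression model and homogeneous random hypergraph models admit no consistent estimator. We also confirm a conjecture of \cite{GM20} on regular graphs and answer a question of \cite{MX23} on the two-star ERGM.

\subsection{Definitions and Main Results}

We follow the notation of \cite{MSW26}. Let $\mu$ be a probability measure on $[\kappa_-,\kappa_+]$ whose support contains both endpoints $\kappa_-<\kappa_+$. Put $\kappa=\max|\kappa_\pm|$ and $\cX=[\kappa_-,\kappa_+]^N$. Let $\Lambda(\lambda)=\log\int e^{\lambda z}d\mu(z)$, so that $0<\Lambda''\le\kappa^2$. Let $I$ be the Legendre transform of $\Lambda$, and let $\Phi=(\Lambda')^{-1}=I'$ on $(\kappa_-,\kappa_+)$. For a vector $y$ we write $I(y)=\sum_iI(y_i)$ and $\bar y=N^{-1}\sum_iy_i$.

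\begin{ass}\label{ass}
Throughout, $A$ is a real symmetric tensor of order $p\ge2$ on $[N]$ that vanishes whenever two indices coincide, and $\max_i\sum_{i_2,\dots,i_p}|A_{ii_2\dots i_p}|\le\gamma$.
\end{ass}

For $\theta=(\beta,h)$, let $P_\theta$ have density $\pi_\theta=e^{f_\theta}/Z_N(\theta)$ with respect to $\mu^{\otimes N}$, where
\[
f_\theta(x)=\beta F(x)+h\la x,\one\ra,\qquad F(x)=\tfrac1p\la A,x^{\otimes p}\ra .
\]
The local fields, the conditional means and the variance of the local fields are
\[
m_i=\partial_iF,\qquad b_i=\Lambda'(\beta m_i+h),\qquad T_N=\frac1N\sum_i(m_i-\bar m)^2 .
\]
Given $X\sim P_\theta$, the maximum pseudolikelihood estimator (MPLE) $\hat\theta$ is the unique maximizer over $\bR^2$ of
\[
L(\beta,h)=\sum_i\big\{X_i(\beta m_i(X)+h)-\Lambda(\beta m_i(X)+h)\big\}.
\]
If there is no unique maximizer, we set $\|\hat\theta-\theta\|=\infty$.

Fix $B>0$ and let $\Theta=[-B,B]^2$. The positive constants $c,C$ depend only on $p,\gamma,\mu,B$, and subscripts indicate further dependence. They never depend on $N$ or on $A$.

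\begin{thm}\label{thm:upper}
For every $\theta\in\Theta$ and $t>0$,
\[
P_\theta\Big(NT_N(X)\ge t^2\ \text{ and }\ \|\hat\theta-\theta\|>\frac{t}{\sqrt{NT_N(X)}}\Big)\le\frac C{t^2}.
\]
In particular, if $T_N(X)=\omega_p(N^{-1})$, then the MPLE exists with probability tending to one and $\|\hat\theta-\theta\|=O_p\big((NT_N)^{-1/2}\big)$.
\end{thm}

A constant estimator is exact at one parameter, so no lower bound can hold at each $\theta$ separately. We therefore integrate over $\theta$. An estimator is any measurable function of $X$, and it may depend on $A$.

\begin{thm}\label{thm:lower}
For every estimator $\tilde\beta$, every $K\ge1$ and every $\delta>0$,
\[
\int_\Theta P_\theta\big(NT_N(X)\le K\ \text{ and }\ |\tilde\beta-\beta|\le\delta\big)\,d\theta\le C\delta\sqrt K .
\]
\end{thm}

\begin{defn}
A rate $r_N$ is \emph{unimprovable} on $\mathcal V\subseteq\bR^2$ if there is no estimator $\tilde\beta$ that satisfies $\tilde\beta-\beta=o_p(r_N)$ at every point of some Borel subset of $\mathcal V$ of positive Lebesgue measure.
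\end{defn}

\begin{cor}\label{cor:oracle}
Let $\Theta_0\subseteq\Theta$ be a Borel set of Lebesgue measure $|\Theta_0|>0$. Under $\bP$, let $\theta$ be uniform on $\Theta_0$ and $X\sim P_\theta$.
\begin{enumerate}
\item[(a)] For every estimator $\tilde\beta$, every $t\ge1$ and every $0<\delta\le1/t$,
\[
\bP\big(\|\hat\theta-\theta\|>t\delta\big)\le\bP\big(|\tilde\beta-\beta|>\delta\big)+C|\Theta_0|^{-1}t^{-2/3}.
\]
\item[(b)] If $K_N\ge1$ and $NT_N(X)/K_N$ is tight under $\bP$, then the rate $K_N^{-1/2}$ is unimprovable on $\Theta_0$.
\end{enumerate}
\end{cor}

By part (a), the MPLE attains every rate $r_N\to0$ that any estimator attains under $\bP$. This includes the maximum likelihood estimator, and estimators designed for the set $\Theta_0$.

\subsection{The Rate in Terms of the Tensor}

Let $\cR^{(k)}$ be the $k$-tensor obtained by summing $A$ over its last $p-k$ indices. Write $\cR_i=\cR^{(1)}_i$, $\cR=\cR^{(2)}$ and $\bar\cR=N^{-1}\sum_i\cR_i$. With $0^0=1$, define
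\begin{gather*}
D_N(t)=1+t^{2(p-1)}\sum_i(\cR_i-\bar\cR)^2+\sum_{k=2}^pt^{2(p-k)}\|\cR^{(k)}\|_F^2,\qquad D_N=D_N(1),\\
M_N(\theta)=\sup_{y\in\cX}\big(f_\theta(y)-I(y)\big)-\sup_{t\in[\kappa_-,\kappa_+]}\big(f_\theta(t\one)-NI(t)\big).
\end{gather*}
If $A\ge0$, the norms $\|\cR^{(k)}\|_F$ decrease in $k$, so $D_N\asymp1+\sum_i(\cR_i-\bar\cR)^2+\Tr(\cR^2)$. The quantity $M_N\ge0$ is the gain from allowing non-constant vectors in the mean-field variational problem.

\begin{thm}\label{thm:Tlower}
For $\theta\in\Theta$, put $\cJ_N=D_N(\Lambda'(h))+(M_N(\theta)-\log N)_+$. Then $\E_\theta e^{-1-NT_N}\le e^{-c\cJ_N}$. Consequently,
\[
P_\theta\big(\|\hat\theta-\theta\|>t\,\cJ_N^{-1/2}\big)\le C/t^2\qquad\text{for }0<t\le\sqrt{\cJ_N}.
\]
\end{thm}

The case $\cJ_N=\Omega(N)$ contains Theorems 1.4 and 1.11 of \cite{MSW26}, and it removes the mean-field hypothesis from the latter.

Call $\theta$ \emph{ferromagnetic} if $\beta\ge0$ and at least one of the following holds: (i) $p$ is even; (ii) $\kappa_-\ge0$; (iii) $h\ge0$ and $I(t)\le I(-t)$ for all $t\ge0$.

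\begin{thm}\label{thm:Tupper}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] There is $\beta_*=\beta_*(p,\gamma,\mu,B)>0$ such that $\E_\theta[NT_N]\le CD_N$ for all $\theta\in\Theta$ with $|\beta|\le\beta_*$.
\item[(b)] If $A\ge0$ or $p=2$, then for all $\theta\in\Theta$ outside a set of measure at most $\eta$,
\[
\E_\theta[NT_N]\le C_\eta\Big(D_N+\sup_{\|\theta'-\theta\|\le\eta}M_N(\theta')\Big).
\]
\item[(c)] If $A\ge0$, then $\E_\theta[NT_N]\le C_\eta D_N$ for all ferromagnetic $\theta\in\Theta$ outside a set of measure at most $\eta$.
\end{enumerate}
\end{thm}

Part (c) requires no regularity, spectral gap or mean-field condition; compare \cite[Theorem 1.13]{MSW26}.

\begin{cor}\label{cor:iff}
If $D_N\to\infty$, then $\|\hat\theta-\theta\|=O_p(D_N^{-1/2})$ at every $\theta$ with $\Lambda'(h)\ne0$. For any $D_N$, the rate $D_N^{-1/2}$ is unimprovable on $\Theta\cap\{|\beta|\le\beta_*\}$, and also on the ferromagnetic region when $A\ge0$. Hence an estimator that is consistent at almost every $\theta$ exists if and only if $D_N\to\infty$. One that is $\sqrt N$-consistent at almost every $\theta$ exists if and only if $D_N=\Omega(N)$.
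\end{cor}

\subsection{Future Scope}

Optimality of the MPLE is established here for every tensor, but the deterministic formula for the rate has gaps. Theorem~\ref{thm:Tlower} subtracts $\log N$ from $M_N$, and Theorem~\ref{thm:Tupper}(b) takes a supremum over nearby parameters. For signed tensors with $p\ge3$, our two bounds on $NT_N$ are shown to match only at high temperature. We also do not obtain limit laws at rates slower than $N^{-1/2}$. Assumption~\ref{ass} excludes Sherrington--Kirkpatrick couplings.

\subsection{Structure of the Paper}

Section~\ref{sec:app} states the applications. Section~\ref{sec:prelim} develops inequalities for polynomials that hold at all temperatures. Section~\ref{sec:rates} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:mf} proves Theorems~\ref{thm:Tlower} and~\ref{thm:Tupper}. The applications are proved in Appendix~\ref{sec:appproof}.

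\section{Applications}\label{sec:app}

\subsection{Exponential Random Graph Models}

Let $H$ be a graph with $v$ vertices, $p\ge2$ edges and no isolated vertices, in which some two edges share a vertex. Index the spins by the $N=\binom n2$ edges of $K_n$, and put
\[
A_{e_1\dots e_p}=n^{2-v}\,\one\{e_1,\dots,e_p\text{ are the edges of a copy of }H\}.
\]
The triangle and the three-star give the two ERGMs of \cite{MSW26}. For a symmetric measurable $W:[0,1]^2\to[\kappa_-,\kappa_+]$, let $t(H,W)$ be the homomorphism density, and define
\[
\Psi_\theta(W)=\frac{2(p-1)!}{|\mathrm{Aut}(H)|}\,\beta\,t(H,W)+\iint\big(hW-I(W)\big).
\]
The \emph{replica symmetric phase} $\cS$ is the set of $\theta$ for which a constant function maximizes $\Psi_\theta$. It contains every ferromagnetic parameter, and it equals $\bR^2$ when $H$ is a star. For binary edges these facts go back to \cite{CD13}.

\begin{thm}\label{thm:ergm}
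In the model above, the following hold.
\begin{enumerate}
\item[(a)] At every $\theta$ with $\Lambda'(h)\ne0$, we have $\|\hat\theta-\theta\|=O_p(n^{-1/2})$. For the triangle, no condition on $h$ is needed. The rate $n^{-1/2}$ is unimprovable on the interior of $\cS$.
\item[(b)] At every $\theta\notin\cS$, we have $\|\hat\theta-\theta\|=O_p(n^{-1})$. The rate $n^{-1}$ is unimprovable on $\bR^2$.
\end{enumerate}
\end{thm}

For edges with values in $\{0,1\}$, the condition $\Lambda'(h)\ne0$ always holds. For the ferromagnetic two-star model, Mukherjee and Xu \cite{MX23} constructed a $\sqrt n$-consistent moment estimator and asked whether the MPLE is consistent. Part (a) shows that it is, and that their rate is optimal.

\subsection{Ising Models on Regular Graphs}

Let $p=2$, let $\mu$ be uniform on $\{\pm1\}$, and let $A$ be $d_N^{-1}$ times the adjacency matrix of a $d_N$-regular graph. Ghosal and Mukherjee \cite{GM20} conjectured that $\sqrt N$-consistent joint estimation is impossible whenever $d_N\to\infty$.

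\begin{thm}\label{thm:ising}
If $d_N=o(N)$, then $\|\hat\theta-\theta\|=O_p(\sqrt{d_N/N})$ at every $\theta$. For any $d_N$, the rate $\sqrt{d_N/N}$ is unimprovable on $\{\beta\ge0\}$.
\end{thm}

\subsection{Arithmetic Progressions and Random Hypergraphs}

Let $p=3$. In the cyclic progression model, $A_{ijk}=N^{-1}$ if $\{i,j,k\}$ is a nontrivial three-term progression in $\mathbb Z/N\mathbb Z$, and $A_{ijk}=0$ otherwise. In the random hypergraph model, each triple of distinct indices independently has $A_{ijk}=N^{-2}$ with probability $\mathsf g(i/N,j/N,k/N)$, and $A_{ijk}=0$ otherwise. Here $\mathsf g:[0,1]^3\to[0,1]$ is symmetric.

\begin{thm}\label{thm:imposs}
Consider the cyclic progression model, or the random hypergraph model with $\mathsf g$ Lipschitz and $\iint\mathsf g(\cdot,y,z)\,dy\,dz$ constant. No estimator of $\beta$ based on $(X,A)$ is consistent on a set of ferromagnetic parameters of positive measure.
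\end{thm}

For Lipschitz kernels, this proves the impossibility anticipated in \cite[Remarks 1.14 and 2.6]{MSW26}.

\section{Preliminaries}\label{sec:prelim}

Fix $\theta\in\Theta$, and write $f=f_\theta$ and $\E=\E_\theta$. Let $\Pi$ be the orthogonal projection onto $\one^\perp$, and set
\[
g=\Pi m,\qquad V=\|g\|^2=NT_N,\qquad U=1+V,\qquad \xi=x-b.
\]
Arrays carry the Euclidean norm, and $\|\phi\|_Q^2=\E_Q\|\phi(X)\|^2$. The Lipschitz constant of $\phi$ on $\cX$ is $\Lip(\phi)$. The vector $x^{(j)}$ is $x$ with its $j$th coordinate replaced by $\kappa_-$. A polynomial is \emph{multi-affine} if it is affine in each variable.

Let $a_{i_1\dots i_k}$ be the sum of $|A|$ over its last $p-k$ indices, and let it be $0$ if $k>p$. On $\cX$ we have
\begin{equation}\label{eq:basic}
|m_i|\le C,\quad |\partial_{i_2}\cdots\partial_{i_k}m_{i_1}|\le Ca_{i_1\dots i_k},\quad|\partial_jb_i|\le Ca_{ij},\quad|\partial_j\bar m|\le C/N .
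\end{equation}
The matrix $(a_{i_1\dots i_kj})$, with rows indexed by $(i_1,\dots,i_k)$ and columns by $j$, has row and column sums at most $\gamma$. Its operator norm is therefore at most $\gamma$. Hence $\Lip(\nabla^km)\le C$ for all $k\ge0$.

\subsection{Concentration Results}

\begin{defn}
A probability measure $Q$ is \emph{tame} if $dQ/d\mu^{\otimes N}\propto e^\psi$, where $\psi\in C^2(\cX)$ satisfies $\sup|\partial_i\psi|\le C$ and $\sum_j\ell_{ij}\le C$ for all $i$, with $\ell_{ij}=\sup|\partial_i\partial_j\psi|$. We write $b^Q_i$ for the conditional mean of $X_i$ given the other spins, and $\xi^Q=x-b^Q$.
\end{defn}

The measure $P_\theta$ is tame. Under a tame $Q$, the conditional density of $X_i$ with respect to $\mu$ is bounded below, so the conditional variance is at least $c$. Also $|\partial_jb_i^Q|\le C\ell_{ij}$ for $j\ne i$, because this derivative is the conditional covariance of $X_i$ and $\partial_j\psi$.

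The first lemma is a mean-square version of the conditional centering bounds in \cite{Chat07} and \cite[Lemma 3.2]{MSW26}.

\begin{lem}\label{lem:second}
Let $Q$ be tame. Let $\phi_1,\dots,\phi_N$ be bounded functions with values in a Euclidean space, where $\phi_i$ does not depend on $x_i$. Put $o_{ij}(x)=\|\phi_i(x)-\phi_i(x^{(j)})\|$. Then
\[
\Big\|\sum_i\xi^Q_i\phi_i\Big\|_Q^2\le C\,\E_Q\Big[\sum_i\|\phi_i\|^2+\sum_{i\ne j}o_{ij}^2\Big].
\]
\end{lem}

\begin{proof}
Expand the square. The diagonal terms contribute at most $4\kappa^2\sum_i\|\phi_i\|_Q^2$. Let $i\ne j$. If a scalar function $w$ does not depend on $x_i$, then $\E_Q[\xi_i^Q\xi_j^Q(X^{(i)})w]=0$. Hence $|\E_Q[\xi^Q_i\xi^Q_jw]|\le C\ell_{ij}\E_Q|w|$, and the same bound holds if $w$ does not depend on $x_j$.

With $\phi_i^j(x)=\phi_i(x^{(j)})$, write
\[
\la\phi_i,\phi_j\ra=\la\phi_i-\phi_i^j,\phi_j-\phi_j^i\ra+\la\phi_i,\phi_j^i\ra+\la\phi_i^j,\phi_j-\phi_j^i\ra .
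\]
The second term does not depend on $x_i$, and the third does not depend on $x_j$. Therefore
\[
\big|\E_Q[\xi^Q_i\xi^Q_j\la\phi_i,\phi_j\ra]\big|\le C\,\E_Q\big[o_{ij}o_{ji}+\ell_{ij}(\|\phi_i\|+o_{ij})(\|\phi_j\|+o_{ji})\big].
\]
Sum over $i\ne j$, using $2st\le s^2+t^2$ and $\sum_j\ell_{ij}\le C$.
\end{proof}

The Poincar\'e inequality can fail at low temperature. For polynomials of bounded degree, however, the reverse inequality always holds. For binary quadratic models, Frobenius norm lower bounds of a similar kind were obtained in \cite{DDDK} by a conditioning argument.

\begin{lem}\label{lem:bern}
Let $Q$ be tame, and let $\phi$ be a multi-affine polynomial of degree at most $p$ with values in a Euclidean space.
\begin{enumerate}
\item[(i)] We have $\big\|\sum_i\xi_i^Q\partial_i\phi\big\|_Q\le C\|\nabla\phi\|_Q$ and $\|\nabla\phi\|_Q\le C\|\phi\|_Q$.
\item[(ii)] If $\phi$ is $\bR^N$-valued and $\sup_\cX|\partial_i\phi_i|\le C/N$ for all $i$, then $\|\la\xi^Q,\phi\ra\|_Q\le C(1+\|\phi\|_Q)$.
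\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction on the degree; constants are trivial. The induction hypothesis applied to $\nabla\phi$ gives $\|\nabla^2\phi\|_Q\le C\|\nabla\phi\|_Q$. Lemma~\ref{lem:second} with $\phi_i=\partial_i\phi$ and $o_{ij}\le2\kappa\|\partial_j\partial_i\phi\|$ then gives the first bound. Since $\phi$ is affine in $x_i$,
\[
\E_Q\la\phi,\xi_i^Q\partial_i\phi\ra=\E_Q\big[\Var_Q(X_i\mid X_j,\,j\ne i)\,\|\partial_i\phi\|^2\big]\ge c\|\partial_i\phi\|_Q^2 .
\]
Summing over $i$ and using the first bound gives $c\|\nabla\phi\|_Q^2\le C\|\phi\|_Q\|\nabla\phi\|_Q$.

(ii) The polynomial $\phi^\circ$ with coordinates $\phi_i(x^{(i)})$ is multi-affine, and $\sum_i|\phi_i-\phi_i^\circ|\le C$. By Lemma~\ref{lem:second} and part (i),
\[
\|\la\xi^Q,\phi^\circ\ra\|_Q\le C(\|\phi^\circ\|_Q+\|\nabla\phi^\circ\|_Q)\le C\|\phi^\circ\|_Q\le C(1+\|\phi\|_Q).\qedhere
\]
\end{proof}

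Fix $\tau\in[\kappa_-,\kappa_+]$. Let $\phi^{[k]}$ be the part of $\phi$ that is homogeneous of degree $k$ in $x-\tau\one$. Then
\[
\nabla\phi(\tau\one+s(x-\tau\one))=\sum_{k\ge1}s^{k-1}\nabla\phi^{[k]}(x).
\]
Interpolating at $p$ values of $s\in[0,1]$ shows that
\begin{equation}\label{eq:interp}
\Lip(\phi^{[k]})\le C\Lip(\phi),\qquad \sup_\cX\|\partial_i\phi^{[k]}\|\le C\sup_\cX\|\partial_i\phi\|.
\end{equation}

\begin{lem}\label{lem:hom}
Let $Q$ and $\phi$ be as in Lemma~\ref{lem:bern}, and put $\rho=\|b^Q-\tau\one\|_Q$. Then
\begin{enumerate}
\item[(i)] $\|\phi^{[k]}\|_Q\le C\|\phi\|_Q+C\rho\Lip(\phi)$ for $k\ge0$;
\item[(ii)] $\|\phi^{[k]}\|_Q\le C\|\nabla\phi^{[k]}\|_Q+C\rho\Lip(\phi)$ for $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E\phi=\sum_i(x_i-\tau)\partial_i\phi=\sum_kk\phi^{[k]}$. Since $x-\tau\one=\xi^Q+(b^Q-\tau\one)$, Lemma~\ref{lem:bern}(i) gives
\[
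\|\mathcal E\phi\|_Q\le C\|\nabla\phi\|_Q+\rho\Lip(\phi)\le C\|\phi\|_Q+\rho\Lip(\phi).
\]
The first inequality, applied to $\phi^{[k]}$, proves (ii). By \eqref{eq:interp} we may iterate the second, so $\|\mathcal E^j\phi\|_Q\le C\|\phi\|_Q+C\rho\Lip(\phi)$ for $j\le p$. Inverting the Vandermonde system $\mathcal E^j\phi=\sum_kk^j\phi^{[k]}$, $0\le j\le p$, proves (i).
\end{proof}

\subsection{Tilted Measures}

Neither $V$ nor $\bar X$ need concentrate under $P_\theta$. We localize them by tilting. For $u\in[0,1]$ and $\tau\in[\kappa_-,\kappa_+]$, define the probability measures
\[
dQ_u\propto e^{-uV}dP_\theta,\qquad dQ_{u,\tau}\propto e^{-N(\bar x-\tau)^2}dQ_u ,
\]
with expectations $\E_u$ and $\E_{u,\tau}$.

\begin{lem}\label{lem:tilt}
The measures $Q_u$ and $Q_{u,\tau}$ are tame. On $\cX$,
\begin{align*}
\|b^{Q_u}-b\|^2&\le Cu^2(V+\|\nabla g\|^2),\\
\|b^{Q_{u,\tau}}-b\|^2&\le Cu^2(V+\|\nabla g\|^2)+C\big(1+N(\bar x-\tau)^2\big).
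\end{align*}
\end{lem}

\begin{proof}
We have $\partial_iV=2\la g,\partial_im\ra$ and $\partial_i\partial_jV=2\la\partial_ig,\partial_jg\ra+2\la g,\partial_i\partial_jm\ra$. By \eqref{eq:basic},
\[
|\partial_iV|\le C,\qquad|\partial_i\partial_jV|\le C\Big(\sum_ka_{ik}a_{kj}+N^{-1}+a_{ij}\Big).
\]
The function $N(\bar x-\tau)^2$ has bounded first derivatives, and its second derivatives equal $2/N$. This proves tameness.

Under the density proportional to $e^{f+s\chi}$, the $s$-derivative of the $i$th conditional mean is the conditional covariance of $X_i$ and $\chi$. So adding $\chi$ to $f$ changes $b_i$ by at most $C\sup_{x_i}|\partial_i\chi|$. Since $\partial_i^2V=2\|\partial_ig\|^2$,
\[
\sup_{x_i}|\partial_iV|\le2|(\nabla^2F\,g)_i|+C\|\partial_ig\|^2 .
\]
Square and sum, using $\|\nabla^2F\|_{\rm op}\le C$ and $\|\partial_ig\|\le C$. This proves the first bound. For the second, use also $\sup_{x_i}|\partial_iN(\bar x-\tau)^2|\le2|\bar x-\tau|+C/N$.
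\end{proof}

Let $q(t)=\bar\cR t^p/p$, so that $F(t\one)=Nq(t)$. Define
\[
G(x)=F(x)-Nq(\bar x).
\]
This is the part of the interaction that is not explained by the magnetization.

\begin{prop}\label{prop:key}
For every $u\in[0,1]$,
\[
D_N(\Lambda'(h))\le C\,\E_uU\qquad\text{and}\qquad\E_u|G|\le C\,\E_uU .
\]
Moreover, there is $\beta_*>0$ such that $\E V\le CD_N$ whenever $|\beta|\le\beta_*$.
\end{prop}

\begin{proof}
Let $Q=Q_{u,\tau}$, and put $v^2=\E_QV$, $s^2=1+N\E_Q(\bar X-\tau)^2$ and $\rho=\|b^Q-\tau\one\|_Q$.

\emph{Step 1: basic bounds.} Lemmas~\ref{lem:bern}(i) and~\ref{lem:tilt} give $\|b^Q-b\|_Q\le C(uv+s)$. Since $\Lambda'$ is $\kappa^2$-Lipschitz, $\|\Pi b\|\le\kappa^2|\beta|\sqrt V$. The component of $b^Q-\tau\one$ along $\one$ has length $\sqrt N|\bar x-\tau-\bar\xi^Q|$, and $N\E_Q(\bar\xi^Q)^2\le C$ by Lemma~\ref{lem:second}. Hence
\begin{equation}\label{eq:rho}
\rho\le C(|\beta|+u)v+Cs .
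\end{equation}
Apply Lemma~\ref{lem:hom}(i) to $g$ and Lemma~\ref{lem:hom}(ii) to the scalar function $\sqrt N\bar m$. Both are $C$-Lipschitz, so by \eqref{eq:interp},
\begin{equation}\label{eq:parts}
\|g^{[k]}\|_Q\le C(v+s)\quad(k\ge0),\qquad \sqrt N\|\bar m^{[k]}\|_Q\le C(v+s)\quad(k\ge1).
\end{equation}

\emph{Step 2: the bound on $D_N$.} For $1\le k\le p$, the derivative $\nabla^{k-1}g^{[k-1]}$ is the constant array $\frac{(p-1)!}{(p-k)!}\tau^{p-k}\,\Pi\cR^{(k)}$, where $\Pi$ acts on the first index. For $k\ge2$,
\[
\|\cR^{(k)}\|^2-\|\Pi\cR^{(k)}\|^2=N^{-1}\|\cR^{(k-1)}\|^2\le\gamma^2 .
\]
Therefore
\begin{equation}\label{eq:Dtau}
D_N(\tau)\asymp1+\sum_{k=0}^{p-1}\|\nabla^kg^{[k]}\|^2 .
\end{equation}
Repeated use of Lemma~\ref{lem:bern}(i), together with \eqref{eq:parts}, gives $D_N(\tau)\le C(v+s)^2$.

We now replace $\tau$ by $\Lambda'(h)$. Pointwise, $|\Lambda'(h)-\bar b|\le C(|\bar m|+\sqrt{V/N})$. By Step 1, $\|\bar b-\tau\|_Q$ and $\|\bar m-\bar\cR\tau^{p-1}\|_Q$ are at most $C(v+s)/\sqrt N$. Hence $|\Lambda'(h)|\le C|\tau|+C(v+s)/\sqrt N$. As $|\Lambda'(h)|\le\kappa$, it follows that
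\[
\Lambda'(h)^{2j}\le C\tau^{2j}+C(v+s)^2/N\qquad(1\le j\le p-1).
\]
All coefficients of the polynomial $D_N(\cdot)$ are at most $CN$. Thus
\begin{equation}\label{eq:loc1}
D_N(\Lambda'(h))\le CD_N(\tau)+C(v+s)^2\le C(v^2+s^2).
\end{equation}

\emph{Step 3: the bound on $G$.} Let $Y=x-\tau\one$. Integrating $\nabla F$ along the segment from $\tau\one$ to $x$ gives
\[
F(x)-Nq(\tau)=\sum_{k=0}^{p-1}\frac1{k+1}\Big(\la g^{[k]},Y\ra+N\bar m^{[k]}(\bar x-\tau)\Big).
\]
Since $\bar m^{[0]}=q'(\tau)$, Taylor's formula for $q$ yields
\[
|G|\le\sum_{k\ge0}|\la g^{[k]},Y\ra|+\sum_{k\ge1}N|\bar m^{[k]}||\bar x-\tau|+CN(\bar x-\tau)^2 .
\]
We have $|\partial_ig_i^{[k]}|=|\partial_i\bar m^{[k]}|\le C/N$ by \eqref{eq:basic} and \eqref{eq:interp}. Writing $Y=\xi^Q+(b^Q-\tau\one)$ and using Lemma~\ref{lem:bern}(ii), we obtain
\[
\E_Q|\la g^{[k]},Y\ra|\le C(1+\|g^{[k]}\|_Q)+\rho\|g^{[k]}\|_Q .
\]
With \eqref{eq:rho}, \eqref{eq:parts} and the Cauchy--Schwarz inequality, this gives
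\begin{equation}\label{eq:loc2}
\E_Q|G|\le C(v^2+s^2).
\end{equation}

\emph{Step 4: small $\beta$.} Let $u=0$. Apply Lemma~\ref{lem:hom}(ii) successively to $g,\nabla g,\dots,\nabla^{k-1}g$, which are all $C$-Lipschitz. This gives $\|g^{[k]}\|_Q\le C\|\nabla^kg^{[k]}\|+C\rho$. By \eqref{eq:rho} and \eqref{eq:Dtau}, $v\le C\sqrt{D_N}+C|\beta|v+Cs$. If $|\beta|$ is small enough, then
\begin{equation}\label{eq:loc3}
\E_QV\le C(D_N+s^2).
\end{equation}

\emph{Step 5: averaging over $\tau$.} Uniformly in $x\in\cX$,
\[
\int_{\kappa_-}^{\kappa_+}e^{-N(\bar x-\tau)^2}d\tau\asymp N^{-1/2},\qquad\int_{\kappa_-}^{\kappa_+}N(\bar x-\tau)^2e^{-N(\bar x-\tau)^2}d\tau\le CN^{-1/2}.
\]
Multiply each of \eqref{eq:loc1}, \eqref{eq:loc2} and \eqref{eq:loc3} by $\E_ue^{-N(\bar X-\tau)^2}$, and integrate over $\tau$. This gives the three claims.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{sec:rates}

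\subsection{The Upper Bound}

We center the local fields in the score for $\beta$. Let $S_1=\la g,\xi\ra$ and $S_0=\la\one,\xi\ra$.

\begin{lem}\label{lem:score}
We have $\E[S_0^2]\le CN$ and $\E[S_1^2/U]\le C$.
\end{lem}

\begin{proof}
The first bound follows from Lemma~\ref{lem:second}. For the second, note that $U\ge1$ implies
\begin{equation}\label{eq:laplace}
\frac1{2U}\le\int_0^1e^{-uU}du\le\frac1U,\qquad\int_0^1u^2e^{-uU}du\le\frac2{U^3}.
\end{equation}
Put $J=\|\nabla g\|^2$. Lemma~\ref{lem:bern}(i) under $Q_u$ gives $\E[Je^{-uU}]\le C\E[Ue^{-uU}]$. Integrating over $u\in[0,1]$ gives $\E[J/U]\le C$.

Next write $S_1=\la g,\xi^{Q_u}\ra+\la g,b^{Q_u}-b\ra$. By Lemmas~\ref{lem:bern}(ii) and~\ref{lem:tilt},
\[
\E[S_1^2e^{-uU}]\le C\,\E\big[\big(U+u^2U(U+J)\big)e^{-uU}\big].
\]
Integrating again and using \eqref{eq:laplace}, we get $\E[S_1^2/U]\le C+C\E[J/U]\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
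We may assume $t\ge1$, and we work on the event $V\ge t^2$. For $\delta=(\delta_1,\delta_2)\in\bR^2$, put
\[
|\delta|_*^2=\sum_i(\delta_1m_i+\delta_2)^2=V\delta_1^2+N(\delta_2+\bar m\delta_1)^2 .
\]
Since $|\bar m|\le C$ and $V\le CN$, we have $\|\delta\|\le C_1|\delta|_*/\sqrt V$ for a constant $C_1$. Let $r=t/C_1$. On the ellipse $|\delta|_*\le r$ we then have $\|\delta\|\le t/\sqrt V\le1$. The arguments of $\Lambda$ in $L(\theta+\delta)$ stay bounded there, so $\Lambda''\ge c$. By Taylor's formula,
\begin{align*}
L(\theta+\delta)-L(\theta)&\le\delta_1S_1+(\delta_2+\bar m\delta_1)S_0-c|\delta|_*^2\\
&\le|\delta|_*\Big(\frac{S_1^2}V+\frac{S_0^2}N\Big)^{1/2}-c|\delta|_*^2 .
\end{align*}
Suppose that $S_1^2/V+S_0^2/N<c^2r^2$. Then $L(\theta+\delta)<L(\theta)$ on the boundary of the ellipse. Because $V>0$, the function $L$ is strictly concave on $\bR^2$. So it has a unique maximizer, which lies inside the ellipse, and $\|\hat\theta-\theta\|\le t/\sqrt V$.

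Finally, $U\le2V$ on our event. Lemma~\ref{lem:score} and Markov's inequality show that the remaining case has probability at most $C/t^2$.
\end{proof}

\subsection{The Lower Bound}

We bound the integral of the maximized likelihood, known as the Shtarkov sum \cite{Sht87}. It measures the number of distinguishable distributions in a model. The change of variables below is modeled on Minty's parametrization of monotone maps \cite{Minty}.

\begin{lem}\label{lem:sht}
Let $R\ge1$, and let $\cA\subseteq\{x\in\cX:|G(x)|\le R\}$ be a Borel set. Then
\[
\int_\cA\sup_{\theta\in\Theta}\pi_\theta(x)\,d\mu^{\otimes N}(x)\le C\sqrt{RN}\,\sup_{\theta\in\Theta}P_\theta(\cA).
\]
\end{lem}

\begin{proof}
For each $x$, choose a maximizer $\theta_x=(\beta_x,h_x)$ of $\pi_\theta(x)$ over $\Theta$. Put $\lambda_x=h_x+\beta_xq'(\bar x)$. Given $x,y\in\cX$, let $\Delta$ denote the value of a quantity at $x$ minus its value at $y$. Since $\pi_{\theta_y}(y)\ge\pi_{\theta_x}(y)$,
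\[
\log\frac{\pi_{\theta_x}(x)}{\pi_{\theta_y}(x)}\le\log\frac{\pi_{\theta_x}(x)\pi_{\theta_y}(y)}{\pi_{\theta_y}(x)\pi_{\theta_x}(y)}=\Delta\beta\,\Delta G+N\big(\Delta\beta\,\Delta q(\bar x)+\Delta h\,\Delta\bar x\big).
\]
Expand $\beta_x\Delta q(\bar x)$ at $\bar x$ and $\beta_y\Delta q(\bar x)$ at $\bar y$. As $|q''|\le C$, the right side is at most
\[
\Delta\beta\,\Delta G+N(\Delta\lambda+C_1\Delta\bar x)\Delta\bar x
\]
for a constant $C_1$. By the inequality $st\le(s+t)^2/4$, this is at most $\|z(x)-z(y)\|^2/4$, where
\[
z(x)=\Big(\sqrt R\,\beta_x+\frac{G(x)}{\sqrt R},\ \sqrt N\big(\lambda_x+(C_1+1)\bar x\big)\Big).
\]
The set $z(\cA)$ lies in a rectangle with sides $C\sqrt R$ and $C\sqrt N$. It therefore meets at most $C\sqrt{RN}$ squares of the unit grid. For each such square choose one $y\in\cA$ with $z(y)$ in it, and call the set of chosen points $\mathcal Y$. Then $\sup_\theta\pi_\theta(x)\le e^{1/2}\sum_{y\in\mathcal Y}\pi_{\theta_y}(x)$ for all $x\in\cA$. Integrating over $\cA$ completes the proof.
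\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:bern}(i), applied to the centered sum of the spins, gives $\Var_\theta\la X,\one\ra\ge cN$ on $\Theta$. Hence $\partial_h^2\log\pi_\theta(x)\le-cN$. Comparing with a Gaussian centered at the maximizing $h\in[-B,B]$, we get
\[
\int_{-B}^B\pi_{\beta,h}(x)\,dh\le\frac C{\sqrt N}\sup_{\theta\in\Theta}\pi_\theta(x)\qquad\text{for all }|\beta|\le B.
\]
For each $x$, the set of $\beta$ with $|\tilde\beta(x)-\beta|\le\delta$ has length $2\delta$. By Fubini's theorem, the integral in the statement is at most
\begin{equation}\label{eq:fub}
\frac{C\delta}{\sqrt N}\int_{\{V\le K\}}\sup_{\theta\in\Theta}\pi_\theta\,d\mu^{\otimes N}.
\end{equation}
Proposition~\ref{prop:key} with $u=1/K$ gives, for every $\theta\in\Theta$,
\[
\E_\theta\big[|G|\one_{\{V\le K\}}\big]\le e\,\E_\theta\big[|G|e^{-V/K}\big]\le C\,\E_\theta\big[Ue^{-V/K}\big]\le CK .
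\]
Split $\{V\le K\}$ into the set $\cA_0$ where $|G|\le K$ and the sets $\cA_j$, $j\ge1$, where $2^{j-1}K<|G|\le2^jK$. Markov's inequality gives $\sup_\theta P_\theta(\cA_j)\le C2^{-j}$. By Lemma~\ref{lem:sht}, the integral in \eqref{eq:fub} is at most
\[
C\sum_{j\ge0}2^{-j}\sqrt{2^jKN}\le C\sqrt{KN}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
(a) Let $s=t^{1/3}$ and $K=s^2/(t\delta)^2$, so that $K\ge s^2\ge1$. If $\|\hat\theta-\theta\|>t\delta$, then one of the following events occurs:
\[
\{|\tilde\beta-\beta|>\delta\},\qquad\{V\le K,\ |\tilde\beta-\beta|\le\delta\},\qquad\{V\ge s^2,\ \|\hat\theta-\theta\|>s/\sqrt V\}.
\]
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the last two have probability at most $C|\Theta_0|^{-1}s/t$ and $C/s^2$.

(b) Tightness passes to subsets of positive measure. So it suffices to rule out an estimator with $\tilde\beta-\beta=o_p(K_N^{-1/2})$ on all of $\Theta_0$. For such an estimator, dominated convergence gives $\bP(|\tilde\beta-\beta|\le\eps K_N^{-1/2})\to1$ for every $\eps>0$. Choose $s\ge1$ with $\bP(V>sK_N)\le1/2$ for all large $N$. Theorem~\ref{thm:lower} gives $1/2\le C|\Theta_0|^{-1}\eps\sqrt s$, which is false for small $\eps$.
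\end{proof}

\section{Mean-Field Analysis}\label{sec:mf}

Write $w_\theta(t)=\beta q(t)+ht-I(t)$, so that $f_\theta(t\one)-NI(t)=Nw_\theta(t)$. Since $f$ is multi-affine, the Gibbs variational principle applied to product measures gives
\begin{equation}\label{eq:gibbs}
\log Z_N(\theta)\ge f(y)-I(y)\qquad(y\in\cX).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Tlower}}

Let $\ell(u)=\log\E e^{-uU}$. Then $\ell(0)=0$ and $\ell'(u)=-\E_uU$. The first bound of Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:l1}
\ell(1)\le-cD_N(\Lambda'(h)).
\end{equation}

Let $Z^\circ=\int e^{f(\bar x\one)}d\mu^{\otimes N}$ and $\Xi=\log(Z_N(\theta)/Z^\circ)$. Divide $[\kappa_-,\kappa_+]$ into $N$ equal closed intervals. On each interval $\mathcal I$, the function $f(t\one)$ varies by at most $C$, and $\mu^{\otimes N}(\bar x\in\mathcal I)\le e^{-N\inf_{\mathcal I}I}$ by Chernoff's bound. Hence $Z^\circ\le CNe^{N\max w_\theta}$, and \eqref{eq:gibbs} gives
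\[
\Xi\ge M_N(\theta)-\log N-C.
\]
We have $f(x)=f(\bar x\one)+\beta G(x)$. The variational principle for $Z^\circ$ and Proposition~\ref{prop:key} give
\begin{align*}
\log Z_N(\theta)+\ell(u)&=\E_u[f-uU]-\mathrm{KL}(Q_u\|\mu^{\otimes N})\\
&\le\log Z^\circ+|\beta|\,\E_u|G|\le\log Z^\circ-C_1\ell'(u)
\end{align*}
for a constant $C_1$. So $e^{u/C_1}(\Xi+\ell(u))$ is non-increasing, and $\ell(1)\le-(1-e^{-1/C_1})\Xi$. Together with \eqref{eq:l1} and $D_N(\cdot)\ge1$, this gives $\ell(1)\le-c_1\cJ_N$ for a constant $c_1>0$. That is the first claim.

The second claim is trivial if $\cJ_N\le4/c_1$. Otherwise, Markov's inequality shows that $V\ge c_1\cJ_N/4$ except on an event of probability at most $e^{-c_1\cJ_N/2}\le C/t^2$. Now apply Theorem~\ref{thm:upper} with $t\sqrt{c_1}/2$ in place of $t$. \qed

\subsection{A Localized Mean-Field Bound}

Put $\Delta_N=\sum_{i,j}a_{ij}^2$. If $A\ge0$ or $p=2$, then $\Delta_N\le D_N$. In all cases $\sum a_{i_1\dots i_k}^2\le\Delta_N$ for $k\ge2$.

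\begin{lem}\label{lem:mb}
We have $\E\|m(X)-m(b(X))\|^2\le C\Delta_N$.
\end{lem}

\begin{proof}
Write $m_i(x)-m_i(b)=\sum_j\xi_j\phi_{ij}$, where $\phi_{ij}=\int_0^1(\partial_jm_i)(b+s\xi)\,ds$. By \eqref{eq:basic},
\[
|\phi_{ij}|\le Ca_{ij},\qquad|\partial_l\phi_{ij}|\le Cd_{ijl},\qquad\text{where }d_{ijl}=a_{ijl}+\sum_ka_{ijk}a_{kl}.
\]
Replacing each $\phi_{ij}(x)$ by $\phi_{ij}(x^{(j)})$ changes the $i$th sum by at most $C\sum_jd_{ijj}=C\sum_{j,k}a_{ijk}a_{jk}$. By the Cauchy--Schwarz inequality,
\[
\sum_i\Big(\sum_{j,k}a_{ijk}a_{jk}\Big)^2\le\gamma\sum_{i,j,k}a_{ijk}a_{jk}^2\le\gamma^2\Delta_N .
\]
After the replacement, Lemma~\ref{lem:second} bounds the total second moment by $C(\sum a_{ij}^2+\sum d_{ijl}^2)$. The matrix $(a_{kl})$ has operator norm at most $\gamma$, so $\sum d_{ijl}^2\le C\sum a_{ijl}^2\le C\Delta_N$.
\end{proof}

The next bound uses a noisy observation of the conditional means. Decomposing a Gibbs measure by a Gaussian observation is an idea of Eldan \cite{Eldan}; see also Austin \cite{Austin} for the entropy approach. The feature we need is that the error grows with the distance of $b(X)$ from a chosen point, and not with $N$.

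\begin{prop}\label{prop:mf}
For every $\eps>0$ and $y_0\in\bR^N$, with $b=b(X)$,
\[
\log Z_N(\theta)\le\E\big[f(b)-I(b)+\eps\|b-y_0\|^2\big]+C_\eps\Delta_N .
\]
\end{prop}

Taking $y_0=0$ shows that the mean-field approximation \cite[Theorem 1.10(i)]{MSW26} holds under the weaker hypothesis $\Tr(\cR^2)=o(N)$.

\begin{proof}
Let $\sigma^2=1/(2\eps)$ and $\omega=b+\sigma\zeta$, where $\zeta$ is an independent standard Gaussian vector. Put $\lambda=\nabla f(X)$ and $\hat\lambda=\nabla f(\omega)$.

Consider a second law for $(X,\omega)$. Under it, $\omega$ is Gaussian with mean $y_0$ and covariance $\sigma^2\mathrm{Id}$, and given $\omega$ the spins are independent with $\mu$-densities $e^{\hat\lambda_ix_i-\Lambda(\hat\lambda_i)}$. The relative entropy of the true law with respect to this one is nonnegative. This says that
\[
\log Z_N(\theta)\le\E\Big[f(X)+\eps\|b-y_0\|^2-\la\hat\lambda,X\ra+\sum_i\Lambda(\hat\lambda_i)\Big].
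\]
The function $s\mapsto sb_i-\Lambda(s)$ attains its maximum $I(b_i)$ at $\lambda_i$, and $\Lambda''\le\kappa^2$. Hence
\[
\la\hat\lambda,X\ra-\sum_i\Lambda(\hat\lambda_i)\ge\la\hat\lambda,\xi\ra+I(b)-\tfrac12\kappa^2\|\hat\lambda-\lambda\|^2 .
\]
Since $m$ is multi-affine, $\E[\hat\lambda\mid X]=\nabla f(b)$. It remains to prove that
\begin{equation}\label{eq:two}
\E\|\hat\lambda-\lambda\|^2\le C_\eps\Delta_N,\qquad\big|\E[f(X)-f(b)-\la\nabla f(b),\xi\ra]\big|\le C\Delta_N .
\end{equation}
The multilinear monomials in $\zeta$ are orthonormal, so
\[
\E\|m(\omega)-m(b)\|^2=\sum_{k=1}^{p-1}\frac{\sigma^{2k}}{k!}\,\E\|\nabla^km(b)\|^2\le C_\eps\Delta_N .
\]
With Lemma~\ref{lem:mb}, this gives the first bound in \eqref{eq:two}.

The expectation in the second bound equals $\beta\int_0^1\E\la m(b+s\xi)-m(b),\xi\ra\,ds$. For any smooth $\phi$,
\[
|\E[\xi_i\phi]|=|\E[\xi_i(\phi(X)-\phi(X^{(i)}))]|\le C\sup|\partial_i\phi|.
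\]
Take $\phi(x)=m_i((1-s)b(x)+sx)$. Since $\partial_im_i=0$, \eqref{eq:basic} gives $|\partial_i\phi|\le C\sum_ja_{ij}^2$. Summing over $i$ proves the second bound.
\end{proof}

\begin{lem}\label{lem:growth}
Suppose that $\Delta_N\le D_N$. Suppose also that, for some $t_*\in[\kappa_-,\kappa_+]$, $\alpha>0$ and $K\ge0$,
\begin{equation}\label{eq:growth}
f(y)-I(y)\le Nw_\theta(t_*)-\alpha\|y-t_*\one\|^2+K\qquad\text{for all }y\in\cX .
\end{equation}
Then $\E V\le C_\alpha(D_N+K)$.
\end{lem}

\begin{proof}
Use Proposition~\ref{prop:mf} with $y_0=t_*\one$ and $\eps=\alpha/2$, and \eqref{eq:gibbs} with $y=t_*\one$. This gives $\E\|b-t_*\one\|^2\le C_\alpha(D_N+K)$. Moreover,
\[
\sqrt V\le\|m(X)-m(b)\|+C\|b-t_*\one\|+\|g(t_*\one)\|,
\]
and $\|g(t_*\one)\|^2\le CD_N$. Lemma~\ref{lem:mb} completes the proof.
\end{proof}

\begin{lem}\label{lem:good}
Let $w:[\kappa_-,\kappa_+]\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$, and let $\alpha>0$. For all $h\in\bR$ outside a set of measure at most $C\alpha$, there is $t_*$ such that
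\[
w(t)+ht\le w(t_*)+ht_*-\alpha(t-t_*)^2\qquad\text{for all }t .
\]
\end{lem}

\begin{proof}
The function $\varphi(h)=\max_t(w(t)+ht)$ is convex, and its second derivative is a measure $\nu$ of mass at most $2\kappa$. By the Hardy--Littlewood weak type inequality, for $h$ outside a set of measure $C\alpha$ we have $\nu([h-s,h+s])\le s/(2\alpha)$ for all $s>0$. At such an $h$, the function $\varphi$ is differentiable and $\varphi'(h)$ is the maximizer $t_*$. For all real $s$,
\[
w(t)+(h+s)t\le\varphi(h+s)\le\varphi(h)+st_*+\frac{s^2}{4\alpha}.
\]
Take $s=2\alpha(t-t_*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Tupper}}

Part (a) is contained in Proposition~\ref{prop:key}. For (b) and (c), we fix $\beta$ and take $\alpha=c\eta$, so that the exceptional set in Lemma~\ref{lem:good} has measure at most $\eta/(2B)$. We verify \eqref{eq:growth} for all other $h$. Lemma~\ref{lem:growth} and Fubini's theorem then give the result.

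(b) Apply Lemma~\ref{lem:good} to $\beta q-I$. This gives $t_*$ with $w_\theta(t)\le w_\theta(t_*)-\alpha(t-t_*)^2$ for all $t$. If $\|\theta'-\theta\|\le1$, every maximizer of $w_{\theta'}$ is interior and solves $\Phi(t)=\beta'q'(t)+h'$. So all these maximizers lie in one compact interval $\mathcal K\subset(\kappa_-,\kappa_+)$ that depends only on $p,\gamma,\mu,B$. Define
\[
\Gamma(t)=I(t)-I(t_*)-\Phi(t_*)(t-t_*).
\]
Then $\Gamma(t)\ge(t-t_*)^2/(2\kappa^2)$ everywhere, and $\Gamma(t)\le C(t-t_*)^2$ on $\mathcal K$.

Let $\eps=c'\eta$ and $\theta'=(\beta,\,h-\eps\Phi(t_*))/(1-\eps)$. Choose the constant $c'$ so small that $\eps\le1/2$, $\|\theta'-\theta\|\le\eta$ and $\eps\Gamma(t)\le\alpha(t-t_*)^2$ on $\mathcal K$. Whenever $I(y)<\infty$,
\[
f_\theta(y)-I(y)+\eps\sum_i\Gamma(y_i)-Nw_\theta(t_*)=(1-\eps)\big(f_{\theta'}(y)-I(y)-Nw_{\theta'}(t_*)\big).
\]
Indeed, the two sides differ by a constant and both vanish at $t_*\one$. The left side is nonpositive at $y=t\one$ for $t\in\mathcal K$, so $t_*$ also maximizes $w_{\theta'}$. The right side is therefore at most $M_N(\theta')$ for every $y$. This is \eqref{eq:growth}, with $\eps/(2\kappa^2)$ in place of $\alpha$ and $K=M_N(\theta')$.

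(c) As in \cite{CD13,MSW26}, we use the AM--GM inequality, which gives $F(y)\le\frac1p\sum_i\cR_i|y_i|^p$. Apply Lemma~\ref{lem:good} to $w(t)=\beta\bar\cR|t|^p/p-I(t)$.

We claim that $|t_*|^p=t_*^p$. This is clear if $p$ is even or $\kappa_-\ge0$. In the remaining case, $w(|t|)+h|t|\ge w(t)+ht$ for all $t$, so the unique maximizer $t_*$ is nonnegative. Hence $w(t_*)+ht_*=w_\theta(t_*)$. Since $\sum_i(\cR_i-\bar\cR)=0$,
\begin{align*}
f(y)-I(y)&\le\sum_i\big(w(y_i)+hy_i\big)+\frac\beta p\sum_i(\cR_i-\bar\cR)\big(|y_i|^p-|t_*|^p\big)\\
&\le Nw_\theta(t_*)-\alpha\|y-t_*\one\|^2+C\sqrt{D_N}\,\|y-t_*\one\| .
\end{align*}
This gives \eqref{eq:growth}, with $\alpha/2$ in place of $\alpha$ and $K=C_\alpha D_N$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $\Lambda'(h)\ne0$, then $D_N(\Lambda'(h))\ge c_hD_N$, and Theorem~\ref{thm:Tlower} gives the upper bound. At most one value of $h$ is excluded.

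Let $\Theta_0$ be a bounded set of positive measure in one of the two stated regions. Theorem~\ref{thm:Tupper} gives
\[
\bP(V>sD_N)\le\eta/|\Theta_0|+C_\eta/s\qquad\text{for all }s>0,\ \eta\in(0,1).
\]
So $V/D_N$ is tight, and Corollary~\ref{cor:oracle}(b) applies. For the two ``only if'' statements, apply this along a subsequence on which $D_N=O(1)$ or $D_N=o(N)$, respectively.
\end{proof}

\appendix

\section{Proofs for Applications}\label{sec:appproof}

\begin{proof}[Proof of Theorem~\ref{thm:ergm}]
Constants may now depend on $H$. By symmetry, $\cR_e$ does not depend on $e$. It is bounded, because an edge lies in $O(n^{v-2})$ copies of $H$. Two adjacent edges lie in order $n^{v-3}$ copies, and two disjoint edges lie in $O(n^{v-4})$ copies. Thus $\cR_{ee'}\asymp n^{-1}$ for adjacent pairs and $\cR_{ee'}=O(n^{-2})$ for disjoint pairs. It follows that $D_N\asymp\Tr(\cR^2)\asymp n$. For the triangle, $\|A\|_F^2=(n-1)(n-2)/n$, so $D_N(t)\ge cn$ for every $t$. Theorem~\ref{thm:Tlower} gives the upper bound in (a).

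Let $M(\theta)=\sup_W\Psi_\theta(W)-\max_t\Psi_\theta(t)$, where $t$ stands for a constant function. Then $\cS=\{M=0\}$. For $y\in\cX$, let $W_y$ be the step function on the $n\times n$ grid with value $y_{ij}$ on the off-diagonal cells and $\Lambda'(0)$ on the diagonal cells. Note that $I(\Lambda'(0))=0$, and that only $O(n^{v-1})$ maps from the vertices of $H$ to $[n]$ are not injective. Hence
\[
f_\theta(y)-I(y)=\tfrac12n^2\Psi_\theta(W_y)+O(n),\qquad Nw_\theta(t)=N\Psi_\theta(t)+O(n).
\]
The errors are uniform in $y$, $t$ and bounded $\theta$. Therefore $M_N(\theta)\le NM(\theta)+O(n)$.

Let $\Theta_0$ be a compact subset of the interior of $\cS$. For small $\eta$, the supremum in Theorem~\ref{thm:Tupper}(b) is $O(n)$ on $\Theta_0$. So $NT_N/n$ is tight under the uniform prior on $\Theta_0$. Corollary~\ref{cor:oracle}(b) completes the proof of (a).

Conversely, given $W$, let $y_{ij}$ be its average over the cell $(i,j)$. Then $W_y\to W$ in $L^1$, and $\iint I(W_y)\le\iint I(W)$ by Jensen's inequality. Hence $\liminf M_N(\theta)/N\ge M(\theta)$. If $\theta\notin\cS$, Theorem~\ref{thm:Tlower} gives the error $O_p(N^{-1/2})=O_p(n^{-1})$. This rate is unimprovable by Corollary~\ref{cor:oracle}(b), because $NT_N\le CN$. This proves (b).

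We finally verify the two facts about $\cS$ stated before the theorem. The AM--GM inequality gives $t(H,W)\le\iint|W|^p$. At a ferromagnetic parameter, this implies $\Psi_\theta(W)\le\max_t\Psi_\theta(t)$. If $H$ is a star, then $t(H,W)=\int d(x)^p\,dx$ with $d(x)=\int W(x,y)\,dy$. Jensen's inequality gives $\Psi_\theta(W)\le\int\Psi_\theta(d(x))\,dx$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Here $D_N(t)=1+N/d_N$ for every $t$, and every parameter with $\beta\ge0$ is ferromagnetic. Apply Theorem~\ref{thm:Tlower} and Corollary~\ref{cor:iff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imposs}]
In the cyclic model, the row sums are equal by translation invariance. A pair of points lies in at most four progressions, so $\cR_{ij}\le4/N$. Thus $D_N=O(1)$.

In the hypergraph model, $\cR_{ij}\le1/N$, so $\|A\|_F^2\le\Tr(\cR^2)\le1$. Each $\cR_i$ has variance $O(N^{-2})$. Since $\mathsf g$ is Lipschitz, the mean of $\cR_i$ is $\iiint\mathsf g+O(1/N)$, uniformly in $i$. So $\sum_i(\cR_i-\bar\cR)^2$ has mean $O(1/N)$, and $D_N\le4$ with probability tending to one.

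Let $\Theta_0$ be a bounded ferromagnetic set of positive measure. Theorems~\ref{thm:Tupper}(c) and~\ref{thm:lower} are uniform in $A$. They give $\delta>0$ such that $\bP(|\tilde\beta-\beta|\le\delta)\le1/2$ for every estimator and every nonnegative tensor with $D_N\le C$. By dominated convergence, no estimator is consistent on $\Theta_0$.
\end{proof}

\end{document}
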